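\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exact Zero-Point Energy and Quantum Melting of a Two-Dimensional Vortex Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study pancake vortices at $T=0$, moving under the Magnus force and their mutual repulsion, at a ratio $\nu=n_v/n_p$ of vortices to Cooper pairs. We prove that in the thermodynamic limit the ground-state energy per vortex exceeds that of the classical triangular lattice by $c_0\nu+o(\nu)$, in units of the logarithmic coupling. Here $c_0$ is an explicit Brillouin-zone integral, with $0.353<c_0<0.411$; the crystal underlying the Rozhkov--Stroud melting criterion $\nu\approx0.09$ has coefficient $1/2$. The lower bound assumes nothing about the state. The proof covers any vortex mass and screening length, and also establishes Wigner's $r_s^{-3/2}$ term for the two-dimensional electron gas. We then construct a crystal whose excess energy, including all anharmonic terms but omitting exchange, is at most $0.4109\,\nu+0.032\,\nu^2$ for every $\nu$. According to published plasma energies, it lies below the Laughlin liquids at $\nu=1/10$ and $1/8$. The estimated melting point moves to $\nu\approx0.16$.
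\end{abstract}

\maketitle

\section{Introduction.}

A vortex in a clean superconducting film feels a Magnus force, and therefore moves like a charge in a magnetic field with one flux quantum per Cooper pair \cite{ao}. Its position fluctuates even at $T=0$. When the ratio $\nu=n_v/n_p$ of vortex density to pair density is large enough, these fluctuations are expected to destroy the Abrikosov lattice. The competing phases have nearly the same classical energy, so the outcome depends on an accurate value of the zero-point energy.

Blatter and Ivlev \cite{blatter} treated quantum melting by a Lindemann argument, and Onogi and Doniach \cite{onogi} by simulation. Rozhkov and Stroud \cite{rs} considered the regime dominated by the Magnus force. They compared a crystal of independently fluctuating vortices with a bosonic Laughlin liquid, and found melting at $\nu\approx0.09$. For rotating Bose gases, where the bosons rather than the vortices occupy the lowest Landau level (LLL), Cooper, Wilkin and Gunn \cite{cwg} found melting near six bosons per vortex, and Sinova, Hanna and MacDonald \cite{shm} near eight. For electrons, Lam and Girvin \cite{lam} and Yi and Fertig \cite{yi} showed that correlations lower the energy of the crystal appreciably.

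These works rest on trial states, small systems, or an expansion about an assumed lattice. The same is true of Wigner's low-density expansion for the electron gas \cite{wigner,bonsall}. The harmonic approximation is rigorous at fixed particle number \cite{simon}, but that argument does not extend to an infinite system, which has gapless phonons and may contain defects and misoriented grains. The classical problem was settled only recently, when OpenAI \cite{openai} proved the universal optimality of the triangular lattice. Faulhuber and Petersen \cite{fp} added uniqueness among periodic configurations, and Muratov and Simon \cite{ms} have announced rigidity estimates for the logarithmic interaction. We know of no corresponding determination of the quantum energy.

In this paper we give two results. The first is a proof that the phonon zero-point energy is the exact leading quantum correction in the thermodynamic limit, whatever the statistics. The second is a closed-form variational bound at finite $\nu$. With the same treatment of exchange and of the liquid as in Ref.~\cite{rs}, it nearly doubles the estimated melting density.

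\section{Magnus Field and Exact Zero-Point Energy.}

We set $\hbar=n_v=1$. Energies are measured in units of $2\epsilon_0d$, the coefficient of the vortex interaction $v(r)={\rm K}_0(r/\lambda_\perp)$. Let $\Lambda$ be the triangular lattice of unit density, with spacing $a=(2/\sqrt3)^{1/2}$. We place $N=L^2$ vortices, at positions $X=(x_1,\dots,x_N)$, on the torus $\mathbb R^2/L\Lambda$. We take $\nu$ rational and $N/\nu$ an integer.

For vortex mass $m_v$, the cyclotron frequency is $\omega_c=2\pi/(m_v\nu)$. After subtracting $N\omega_c/2$ and the classical energy of $\Lambda$, the Hamiltonian is
\begin{equation}
H={\cal T}+W(X),\qquad {\cal T}=\sum_jA_j^\dagger A_j .
\end{equation}
The operators $A_j$ are complex combinations of the kinetic momenta. For any function $f(X)$ they obey
\begin{equation}
[A_j,A_l^\dagger]=\omega_c\delta_{jl},\qquad
[A_j,f]=\kappa\,\bar\partial_jf,\qquad
[A_j^\dagger,f]=-\kappa\,\partial_jf,
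\label{comm}
\end{equation}
where $\kappa=\sqrt{2/m_v}$ and $\bar\partial=(\partial_x+i\partial_y)/2$. The LLL model is the restriction to states with ${\cal T}=0$; it corresponds to $m_v\to0$. We also allow zero field, $\omega_c=0$.

We admit any interaction of the form
\begin{equation}
v(r)=\int_0^\infty e^{-tr^2}w(t)\,\frac{dt}{t},\qquad 0<w(t)\le C(1+\sqrt t\,).
\label{class}
\end{equation}
The choice $w=\frac12e^{-1/(4t\lambda_\perp^2)}$ gives ${\rm K}_0(r/\lambda_\perp)$. The choice $w=\frac12$ gives $-\ln r$, apart from a constant that drops out of $W$. The choice $w=\sqrt{t/\pi}$ gives $1/r$. As in Ref.~\cite{ps}, we decompose the energy into Gaussians:
\begin{equation}
W=\int_0^\infty W_t\,w(t)\frac{dt}t,\qquad
W_t=\frac12\sum_j\Bigl[{\sum_y}'e^{-t|y-x_j|^2}-\sum_{R\in\Lambda\setminus0}e^{-t|R|^2}\Bigr].
\end{equation}
Here $y$ runs over all particles and their periodic images, except $x_j$ itself.

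We use one deep result, Theorem 1.1 of Ref.~\cite{openai}. It states that, among locally finite planar configurations of unit density in centered disks, $\Lambda$ minimizes the energy per particle for every nonnegative completely monotone function of squared distance. For Gaussians and periodic configurations, this says that
\begin{equation}
W_t(X)\ge0\qquad\text{for all $X$ and all $t>0$.}
\label{uo}
\end{equation}

The dynamical matrix of the lattice is
\begin{equation}
D(k)=\int_0^\infty D_t(k)\,w(t)\frac{dt}t,\qquad
D_t(k)=\sum_R(1-\cos k\cdot R)\,\nabla\nabla e^{-t|R|^2}.
\end{equation}
Each $D_t$ is nonnegative by (\ref{uo}), and Poisson summation at small $t$ shows that $D$ is bounded. The two magnetophonon frequencies satisfy $\omega_+^2+\omega_-^2=\omega_c^2+\tr D/m_v$ and $\omega_+\omega_-=\sqrt{\det D}/m_v$ \cite{fukuyama}. The harmonic zero-point energy per vortex is therefore
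\begin{equation}
e_h=\Bigl\langle\sqrt{\omega_c^2/4+\kappa^2\gamma(k)^2}-\omega_c/2\Bigr\rangle_k,
\qquad \gamma(k)=\frac{\tr\sqrt{D(k)}}{2\sqrt2},
\label{eh}
\end{equation}
where $\langle\cdot\rangle_k$ is the average over the Brillouin zone. Define
\[
\vartheta=\frac{\kappa}{\kappa+\omega_c},\qquad \eps=\kappa\vartheta .
\]
Then $e_h$ lies between two constant multiples of $\eps$. In the LLL model, $\eps=\nu/\pi$ and $e_h=\eps\langle\gamma^2\rangle_k$.

Let $e=\liminf_{L\to\infty}E_0/N$, where $E_0$ is the lowest eigenvalue of $H$. We will show that, for each interaction (\ref{class}), and for bosons, fermions or distinguishable particles,
\begin{equation}
\boxed{\;e/e_h\to1\quad\text{whenever}\quad\eps\to0.\;}
\label{main}
\end{equation}
No condition is placed on the ratio $\omega_c/\kappa$. The proof has four steps. The first three give the lower bound, and the last gives the upper bound. Constants $C$ never depend on $N$, $X$, $\kappa$ or $\omega_c$.

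\medskip
\emph{First step: small energy implies local order.} Take any sequence of probability distributions for $X$ with $L\to\infty$ and $\langle W\rangle/N\to0$, and view the configuration from a randomly chosen particle. We claim that, on any fixed disk, it approaches a rotated copy of $\Lambda$ in probability. This is a statistical version of the uniqueness statements in Refs.~\cite{fp,ms}, and it follows from (\ref{uo}) alone.

Let $\mu$ be the mean counting measure of distances from the chosen particle to the other points. Let $\mu_\Lambda$ be the same measure for the lattice. Then
\[
\int e^{-tr^2}(d\mu-d\mu_\Lambda)=2\langle W_t\rangle/N .
\]
The right side is nonnegative, and its integral against $w\,dt/t$ tends to zero. Every subsequence thus has a further subsequence on which it tends to zero for almost every $t$. Since Laplace transforms are monotone, it then does so for every $t>0$. The continuity theorem for Laplace transforms gives $\mu\to\mu_\Lambda$ vaguely.

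Tile the torus by congruent cells of fixed diameter less than $a/2$, with occupations $n_c$. Put $Z=\sum_cn_c(n_c-1)$. The convergence of $\mu$ gives $\langle Z\rangle=o(N)$. For any set ${\cal B}$ of particles, the Schwarz inequality applied to the occupations gives
\begin{equation}
\#\{\text{pairs within distance $r$ with a member in }{\cal B}\}
\le C(1+r^2)\sqrt{(|{\cal B}|+Z)(N+Z)} .
\label{pairs}
\end{equation}

Fix a small $\delta>0$, and call a particle crowded if another lies within $a-\delta$ of it. On average there are $o(N)$ crowded particles. By (\ref{pairs}), they belong to $o(N)$ pairs of bounded length. An uncrowded particle has at most six uncrowded neighbors at distances between $a-\delta$ and $a+\delta$. But the mean number of neighbors in this range tends to six. Hence all but $o(N)$ particles are uncrowded and have exactly six such neighbors. Applying (\ref{pairs}) to the exceptional particles, we see that with probability tending to one the disk contains none of them.

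Now let $\delta\to0$. Any limiting configuration has minimum separation $a$, and each of its points is surrounded by a regular hexagon of side $a$. These hexagons generate a copy of $\Lambda$, which leaves no room for further points. This proves the claim.

\medskip
\emph{Second step: the potential energy dominates a sum of squares.} We cannot expand in displacements from lattice sites, because no global assignment of sites is available. We work instead with the forces, which are defined for every configuration.

Fix a compact interval $I\subset(0,\infty)$, and let $U=\int_IW_t\,w\,dt/t$. Then $0\le U\le W$ by (\ref{uo}). The pair potential of $U$ is smooth, and all its derivatives have Gaussian decay. Write $F=\nabla U$, and let $D_I(k)$ be the dynamical matrix of $U$.

To switch off dense regions, define
\[
\rho_j={\sum_y}'e^{-\sqrt{1+|y-x_j|^2}},\qquad \chi_j=\chi(\rho_j).
\]
Here $\chi$ is smooth with values in $[0,1]$. It equals one up to twice the lattice value of $\rho_j$, and vanishes beyond three times that value. We also write $\chi$ for the diagonal matrix of the $\chi_j$, and set
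\[
K=\chi\,(\nabla\nabla U)\,\chi .
\]

Call a matrix $M(X)$ \emph{tame} if
\begin{equation}
\|M\|=\sup_{X,j}\sum_l\Bigl(|M_{jl}|+\sum_i|\nabla_iM_{jl}|+\sum_{i,i'}|\nabla_i\nabla_{i'}M_{jl}|\Bigr)
\end{equation}
is bounded independently of $N$. A vector is treated as a matrix with one column. Products of tame matrices are tame. The matrix $\chi$ is tame, because the derivatives of $\rho_j$ sum to at most $C\rho_j$. Row $j$ of $F$ or $\nabla\nabla U$, together with its derivatives, also sums to at most $C\rho_j$. Thus $\chi F$ and $K$ are tame. In particular, the spectrum of the symmetric matrix $K$ lies in a fixed interval $[-K_*,K_*]$.

Given $\delta>0$, choose a real polynomial $p$ such that
\begin{equation}
xp(x)^2\le1\ \text{ on }[-K_*,K_*],\qquad
|xp(x)-\sqrt x\,|\le\delta\ \text{ on }[0,K_*].
\label{poly}
\end{equation}
A close uniform approximation to $(|x|+\delta^2/4)^{-1/2}$ has both properties. For $y\in\mathbb R^2$, let $\Theta(y)=\phi(|y|)\,y$. Here $\phi$ is smooth with values in $[0,1]$, equals one near zero, and vanishes beyond a small radius $r_0$. Define
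\begin{equation}
f_j=\Theta\bigl((p(K)\chi F)_j\bigr),\qquad h=\chi\,p(K)f .
\end{equation}
Since $y\cdot\Theta(y)\ge|\Theta(y)|^2$, and by (\ref{poly}),
\[
F\cdot h\ge|f|^2,\qquad h\cdot(\nabla\nabla U)h=f\cdot Kp(K)^2f\le|f|^2 .
\]

We now move the particles from $X$ to $X-h$. We have $\max_j|h_j|\le Cr_0$ and $|h|\le C|f|$, and $\rho_j$ is bounded wherever $h_j\ne0$. The third-order Taylor remainder is therefore at most $C\sum_j\rho_j|h_j|^3\le Cr_0|f|^2$. We fix $r_0$ so that this is at most $\delta|f|^2/2$. The new configuration also obeys (\ref{uo}), so
\[
0\le U(X-h)\le U(X)-|f|^2+\tfrac12|f|^2+\tfrac12\delta|f|^2 .
\]
With $g_j=(f_j^x-if_j^y)/\sqrt2$, we have obtained, for \emph{every} configuration,
\begin{equation}
W\ge(1-\delta)\sum_j|g_j|^2 .
\label{squares}
\end{equation}

We also need the derivatives of $g$. Let $Q=Kp(K)$, and define the tame Hermitian $N\times N$ matrix
\begin{equation}
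G_{jl}=\frac{Q^{xx}_{jl}+Q^{yy}_{jl}+i(Q^{xy}_{jl}-Q^{yx}_{jl})}{2\sqrt2}.
\end{equation}
On a perfect lattice $F=0$ and $\chi=1$, so that $g=0$, $\nabla f=Q$ and $\bar\partial_lg_j=G_{jl}$. There $G$ is diagonal in $k$, with eigenvalue
\[
\tilde\gamma(k)=\tr[D_I\,p(D_I)]/(2\sqrt2).
\]
For any fixed polynomial $q$, the distributions of the first step therefore satisfy
\begin{equation}
\frac1N\langle\tr q(G)\rangle\to\langle q(\tilde\gamma)\rangle_k,\qquad
\frac1N\Bigl\langle\sum_j\bar\partial_j\bigl(q(G)g\bigr)_j\Bigr\rangle\to\langle\tilde\gamma\,q(\tilde\gamma)\rangle_k .
\label{limits}
\end{equation}

To justify (\ref{limits}), note that the $j$th term on either left side is uniformly bounded, by tameness. It is a sum over chains of matrix elements that start at $x_j$. Because of the Gaussian decay, the rows of $K$ and of its derivatives remain summable with an extra weight $e^{|x_l-x_j|}$. Chains that leave a disk of radius $r$ thus contribute $O(e^{-r})$. By (\ref{pairs}), the mean number of points within distance $r'$ is at most $C(1+r'^2)$, so very distant points add little to the $\rho_l$ inside the disk. The first step then shows that, with probability tending to one, $\chi_l=1$ and $\nabla\chi_l=0$ throughout the disk. It also shows that $F$, $K$ and their derivatives approach their lattice values there. Bounded convergence gives (\ref{limits}), since the limits do not depend on the orientation of the lattice.

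\medskip
\emph{Third step: the squares cannot all be small.} We complete squares in the manner of Bogoliubov (compare Ref.~\cite{ls}), but with coefficients that depend on the configuration. Let $S=S(G)$ and $Y=Y(G)$ be real polynomials in $G$. We require $S^2+Y^2\le1$ on a fixed interval that contains the spectrum of $G$ for every $X$. Define
\[
P_j=\sum_l(S_{jl}A_l^\dagger-Y_{jl}g_l),\qquad
P'_j=\sum_l(\bar Y_{jl}A_l+\bar S_{jl}\bar g_l).
\]
The terms linear in $A$ combine into commutators, and (\ref{comm}) gives
\begin{align}
\sum_j(P_j^\dagger P_j+P_j'^\dagger P'_j)={}&\sum_{l,i}A_i^\dagger(S^2+Y^2)_{li}A_l+g^\dagger(S^2+Y^2)g\nonumber\\
&+\omega_c\tr S^2-2\kappa\,{\rm Re}\sum_j\bar\partial_j(SYg)_j+{\cal R}.
\label{identity}
\end{align}
With $M=S^2$, the remainder is
\[
{\cal R}=\sum_{l,i}\Bigl[\kappa A_i^\dagger(\bar\partial_lM_{li})+\kappa(\partial_iM_{li})A_l+\kappa^2\bar\partial_l\partial_iM_{li}\Bigr].
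\]
The left side of (\ref{identity}) is nonnegative. The first line on the right is at most ${\cal T}+\sum_j|g_j|^2$. We use (\ref{squares}), and bound ${\cal R}$ by the Schwarz inequality. In any state, we find
\begin{equation}
\frac{\langle H\rangle}{1-\delta}\ge
\Bigl\langle2\kappa\,{\rm Re}\sum_j\bar\partial_j(SYg)_j-\omega_c\tr S^2\Bigr\rangle
-C\|S^2\|\bigl(\kappa\sqrt{N\langle{\cal T}\rangle}+\kappa^2N\bigr).
\label{lower}
\end{equation}

Now take a sequence of parameters with $\eps\to0$, and states on tori with $L\to\infty$. We may assume $\langle H\rangle\le C\eps N$, since otherwise the lower bound is immediate. Then (\ref{limits}) applies. Passing to a subsequence, we may also assume $\vartheta\to\vartheta_0$.

If $\vartheta_0>0$, let $S$ and $Y$ be fixed polynomials that approximate $\sin\alpha(x)$ and $\cos\alpha(x)$. Here $\tan2\alpha=2\kappa x/\omega_c$ at the limiting value of $\kappa/\omega_c$, and $\alpha=\pi/4$ if $\vartheta_0=1$. For $x\ge0$, this angle gives
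\[
2\kappa x\sin\alpha\cos\alpha-\omega_c\sin^2\alpha=\sqrt{\omega_c^2/4+\kappa^2x^2}-\omega_c/2 .
\]
If $\vartheta_0=0$, take $S=\kappa x/\omega_c$ and $Y=1-S^2$. Then $2\kappa xSY-\omega_cS^2=\eps x^2+o(\eps)$, which agrees with the same square-root expression up to $o(\eps)$. This case includes the LLL model, since a state with ${\cal T}=0$ has the same energy for every mass.

In both cases $\|S^2\|\le C\vartheta^2$. The last term in (\ref{lower}) is therefore at most $CN(\eps^{3/2}+\eps^2)$. By (\ref{limits}), the first term reproduces $Ne_h$, with $\tilde\gamma$ in place of $\gamma$, to any desired relative accuracy. We finally let $\delta\to0$, and then let $I$ increase to $(0,\infty)$, so that $D_I$ increases to $D$. This proves $\liminf e/e_h\ge1$. No permutation symmetry has been used.

\medskip
\emph{Fourth step: a matching state of either statistics.} Attach one particle to each site $R$, with displacement $u_R=\sqrt\eps\,\xi_R$. If $\vartheta_0>0$, the harmonic Hamiltonian divided by $\eps$ tends to a fixed quadratic Hamiltonian in the $\xi_R$. If $\vartheta_0=0$, we use $u_R=\sqrt{\nu/\pi}\,\xi_R$ and restrict to the LLL, with the same conclusion. Take the Gaussian ground state of this fixed problem, with $D$ replaced by $D+\delta$. Its covariance is bounded in $k$, and its harmonic energy tends to the minimum as $\delta\to0$.

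Restrict this state to a large finite block of sites, and fill the torus with independent copies of the resulting density matrix. Both $D$ and the covariance are square summable in real space. The harmonic energy per site therefore converges to its original value as the block grows. Next project each particle onto finitely many oscillator orbitals, which are LLL orbitals if $\vartheta_0=0$, and normalize in each block. This changes the harmonic energy as little as we wish, and parity keeps $\langle u_R\rangle=0$. The block and the number of orbitals now stay fixed as $\eps\to0$.

For $t\le1$, the third-order Taylor remainder of $\langle W_t\rangle/N$ is $O(\eps^{3/2}\sqrt t\,)$, because third derivatives of size $t^{3/2}$ act on $O(1/t)$ sites. This is integrable against $w\,dt/t$. The range $t\ge1$ gives a rapidly decaying potential, which is smooth except for a singularity at the origin no worse than $1/r$. The pair density near that singularity is $O(e^{-c/\eps})$. The full energy per particle thus equals the harmonic energy plus $O(\eps^{3/2})$.

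It remains to impose the statistics. We choose $L$ so that magnetic translations by a block are symmetries of the torus. Orbitals on different sites have overlaps $O(e^{-c|R-R'|^2/\eps})$. Symmetric orthogonalization \cite{lowdin} changes each orbital by $O(e^{-c/\eps})$, with exponentially decaying tails, and keeps LLL orbitals in the LLL. Once the orbitals are orthonormal, symmetrization or antisymmetrization is an isometry. It leaves one-body expectations unchanged, and adds a single exchange term for each pair.

The pair density is then $n(x)n(y)+n_2(x,y)$. Here $n$ has the period of the blocks, while $n_2$ decays exponentially in $|x-y|$ and integrates to $-N$. As $L\to\infty$, the potential energy per particle is, up to a constant,
\[
\frac12\sum_{k\ne0}\hat v(k)|n_k|^2+\frac1{2N}\iint v(x-y)\,n_2(x,y)\,d^2x\,d^2y ,
\]
where $k$ runs over the reciprocal lattice of the blocks. Orthogonalization and exchange alter these terms, and the kinetic energy, by $O(e^{-c/\eps})$. Hence $\limsup e/e_h\le1$, and (\ref{main}) is proved.

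\medskip
We now specialize to the weak-screening limit of Ref.~\cite{rs}, $v=-\ln r$, and write lattice vectors as complex numbers. The Fourier coefficients of $D$ are $-\nabla\nabla v(R)$ for $R\ne0$. The coefficient at $R=0$ is $\pi$ times the unit matrix, by Gauss's law and sixfold symmetry. The eigenvalues of $D(k)$ are therefore $\pi(1\pm|\eta(k)|)$, where
\begin{equation}
\eta(k)=\frac1\pi\sum_{R\ne0}\frac{e^{ik\cdot R}}{\bar R^2}.
\end{equation}
The series converges in mean square, and $|\eta|\le1$ because $D\ge0$. At fixed mass, $\nu\to0$ implies $\vartheta\to0$. Thus, in the LLL model and for every fixed $m_v$, Eq.~(\ref{main}) becomes
\begin{equation}
\boxed{\;e=c_0\nu+o(\nu),\qquad c_0=\frac14\Bigl(1+\bigl\langle\sqrt{1-|\eta|^2}\,\bigr\rangle_k\Bigr).\;}
\label{c0}
\end{equation}

To bound $c_0$, we use the standard lattice sum $\sum_{R\ne0}|R/a|^{-2s}=6\zeta(s)L(s,\chi_{-3})$. It equals $7.71115$ at $s=2$ and $6.10447$ at $s=4$. With Parseval's identity,
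\begin{equation}
\sigma\equiv\langle|\eta|^2\rangle_k=\sum_{R\ne0}\frac1{\pi^2|R|^4}=0.58598,\qquad
\sigma'\equiv\sum_{R\ne0}\frac1{\pi^4|R|^8}=0.03525 .
\end{equation}
Since $\sqrt{1-x}$ is concave and is at least $1-x$ on $[0,1]$,
\begin{equation}
0.353<\frac{2-\sigma}4\le c_0\le\frac{1+\sqrt{1-\sigma}}4<0.411 .
\end{equation}
The crystal of Ref.~\cite{rs} has excess energy $\nu/2$. At small $\nu$, it overestimates the true value by more than $21\%$.

\section{Correlated Crystal Versus Laughlin Liquid.}

Equation (\ref{c0}) is asymptotic, whereas melting occurs at finite $\nu$. We therefore derive a bound that needs no expansion in the displacements. We keep the logarithmic interaction and work in the LLL. In this section, as in Ref.~\cite{rs}, the crystal wave function is not symmetrized.

Write the complex displacement as $u_R=\sqrt{\nu/\pi}\,z_R$, and let $\psi_R$ be the Gaussian LLL orbital centered at $R$. We use a wave function of the form introduced by Lam and Girvin \cite{lam},
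\begin{equation}
\Psi=\exp\Bigl(\frac12\sum_{R,R'}B_{R-R'}z_Rz_{R'}\Bigr)\prod_R\psi_R ,\qquad |B(k)|<1 .
\end{equation}
The density $|\Psi|^2$ is Gaussian. The correlations $\langle z\bar z\rangle$ and $\langle zz\rangle$ have Fourier transforms $1/(1-|B|^2)$ and $\bar B/(1-|B|^2)$, respectively. We choose $B$ so that the latter equals $\tau\eta(k)$, with a parameter $\tau\ge0$. Then $\langle z_R^2\rangle=0$ and, for $R\neq0$,
\begin{equation}
\langle z_0z_R\rangle=\frac{\tau}{\pi\bar R^2},\qquad
\langle|z_0|^2\rangle=\frac12+\Bigl\langle\sqrt{\tfrac14+\tau^2|\eta|^2}\Bigr\rangle_k
\le\frac12+\sqrt{\tfrac14+\tau^2\sigma}.
\label{cov}
\end{equation}

The advantage of this choice appears in the relative displacement $\Delta_R=u_R-u_0$, which satisfies
\[
\langle\Delta_R^2\rangle=-\alpha_RR^2,\qquad \alpha_R=\frac{2\nu\tau}{\pi^2|R|^4}.
\]
For every pair, the excess fluctuation is exactly transverse to the line joining the sites. We may therefore write
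\[
\Delta_R=i\sqrt{\alpha_R}\,R\,\xi+\Delta'_R ,
\]
where $\xi$ is a real standard Gaussian variable and $\Delta_R'$ is an independent isotropic one.

Let $v_L$ be the periodic logarithmic potential, for which $\nabla^2v_L=2\pi/N-2\pi\sum_{R\in L\Lambda}\delta(x-R)$. The function $v_L(x)-\pi|x|^2/2N$ is superharmonic, so an isotropic average can only lower it. Hence
\begin{equation}
\langle v_L(R+\Delta_R)\rangle\le\bigl\langle v_L\bigl(R(1+i\sqrt{\alpha_R}\,\xi)\bigr)\bigr\rangle+\frac{\pi}{2N}\langle|\Delta_R'|^2\rangle .
\label{super}
\end{equation}
As before, we fill the torus with independent blocks of the state. We take $L\to\infty$ first, and then let the blocks grow.

For two sites in different blocks, the relative displacement is isotropic, with mean square $2\langle|u_0|^2\rangle$. There are asymptotically $N/2$ such pairs per vortex. By (\ref{super}), they add at most $\pi\langle|u_0|^2\rangle/2=\nu\langle|z_0|^2\rangle/2$ to the classical energy per vortex.

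For two sites in the same block, $v_L$ reduces to $-\ln r$ plus a constant, and the last term of (\ref{super}) vanishes. We use $\ln(1+x)\ge x-x^2/2$ for $x\ge0$, together with $\langle\xi^4\rangle=3$. Each such pair adds at most
\[
-\tfrac12\langle\ln(1+\alpha_R\xi^2)\rangle\le-\tfrac12\alpha_R+\tfrac34\alpha_R^2 .
\]
Summing over pairs and using (\ref{cov}), we obtain for the excess energy per vortex
\begin{equation}
e_{WC}\le\frac\nu2\Bigl(\frac12+\sqrt{\tfrac14+\tau^2\sigma}-\tau\sigma\Bigr)+\frac32\tau^2\sigma'\nu^2 .
\end{equation}
At $\tau=0$ this is the value $\nu/2$ of Ref.~\cite{rs}. At $\tau=1/(2\sqrt{1-\sigma})$ it gives
\begin{equation}
\boxed{\;e_{WC}\le\frac{1+\sqrt{1-\sigma}}4\,\nu+\frac{3\sigma'}{8(1-\sigma)}\,\nu^2\le0.4109\,\nu+0.032\,\nu^2 .\;}
\label{wc}
\end{equation}

For distinguishable vortices, (\ref{wc}) is a rigorous bound at every $\nu$, with all anharmonic terms included. For bosons, (\ref{c0}) shows that exchange does not affect the term of order $\nu$. At finite $\nu$ its neglect is an approximation.

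We can gauge this approximation by asking how often two neighbors pass each other. Equation (\ref{cov}) gives $\langle|z_0|^2\rangle\le1.278$. The average of $\cos k\cdot R$ over the six nearest neighbors is at least $-1/2$, so for such a neighbor $\langle|z_R-z_0|^2\rangle\le2+3\times0.278$. Subtracting the transverse excess $2\tau/\pi a^2=0.428$, we find that the variance of $\Delta_R$ along the bond is at most $1.203\,\nu/\pi$. The probability of reversed order along the bond is thus below $\frac12e^{-1.5/\nu}$. This is about $3\times10^{-6}$ at $\nu=1/8$, and $6\times10^{-5}$ at $\nu=1/6$.

We turn to the liquid. The Laughlin state at $\nu=1/m$, with $m$ even, has the energy of the classical logarithmic plasma at coupling $\Gamma=2m$ \cite{laughlin}. In the usual normalization of that plasma, the triangular lattice has energy $-0.37438$ \cite{kk}. The fit of Caillol {\it et al.} \cite{caillol}, which is the one used in Ref.~\cite{rs}, then gives the excess energy
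\begin{equation}
e_{LL}\approx0.4400\,\Gamma^{-0.74}-0.0011 .
\label{fit1}
\end{equation}
A later fit to the simulation data, given by Khrapak and Khrapak \cite{kk}, is
\begin{equation}
e_{LL}\approx0.231\,\Gamma^{-1}\ln(1+2.798\,\Gamma).
\label{fit2}
\end{equation}
These expressions take the following values.

\begin{center}
\begin{tabular}{c|cc|cc}
$\nu$ & crystal, Ref.~\cite{rs} & crystal, Eq.~(\ref{wc}) & liquid, Eq.~(\ref{fit1}) & liquid, Eq.~(\ref{fit2})\\ \hline
$1/12$ & 0.0417 & 0.0345 & 0.0408 & 0.0406\\
$1/10$ & 0.0500 & 0.0414 & 0.0468 & 0.0467\\
$1/8$  & 0.0625 & 0.0519 & 0.0554 & 0.0552\\
$1/6$  & 0.0833 & 0.0694 & 0.0689 & 0.0682\\
$1/4$  & 0.1250 & 0.1047 & 0.0933 & 0.0910
\end{tabular}
\end{center}

At $\nu=1/10$ and $1/8$, the ordering found in Ref.~\cite{rs} is reversed. The crystal lies below the Laughlin liquid by about $0.005$ and $0.003$, respectively. Both margins exceed ten times the difference between the two fits. At $\nu=1/6$ the energies are too close to separate, and at $\nu=1/4$ the liquid lies well below our bound. Treating $\Gamma=2/\nu$ as continuous, as in Ref.~\cite{rs}, we find a crossing at $\nu=0.162$ with (\ref{fit1}) and at $\nu=0.157$ with (\ref{fit2}). The melting estimate is therefore
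\begin{equation}
\frac{n_v}{n_p}\approx0.16 .
\label{melt}
\end{equation}

\section{Discussion.}

We first translate (\ref{melt}) into a magnetic field. For a criterion $n_v/n_p=\beta$, Ref.~\cite{rs} gives $B_m/B_{c2}=B_0/(B_0+B_{c2})$, with $B_0$ proportional to $\beta$. We keep the material parameters used there and raise $\beta$ from $0.1$ to $0.16$. For the amorphous MoGe film, $B_0$ becomes $1.1\times10^5$~G and $B_m/B_{c2}\approx0.92$. The liquid interval below $B_{c2}$ shrinks by about a third. For a single cuprate layer, $B_m$ rises from $1.0\times10^6$~G to $1.3\times10^6$~G. These figures are rough, since the model omits disorder, dissipation and the size of the vortex cores.

Our estimate corresponds to about six pairs per vortex. This is close to the ratio found by exact diagonalization for rotating bosons \cite{cwg}. The two models describe different regimes, and we do not claim that their transitions coincide.

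Equation (\ref{main}) also applies to electrons, with $v=1/r$. Spin plays no role, because the lower bound holds without permutation symmetry and the trial state may be taken fully polarized. In zero field, rescaling to unit density extracts a factor $1/r_s$ from the Hamiltonian and leaves a mass proportional to $r_s$. The ground-state energy per electron is therefore
\begin{equation}
-\frac{c_1}{r_s}+\frac{c_{3/2}}{r_s^{3/2}}+o(r_s^{-3/2}),
\end{equation}
where $c_1$ and $c_{3/2}$ are the Madelung and harmonic constants of the triangular lattice \cite{bonsall}. This proves the two-dimensional form of Wigner's expansion through its first quantum term. In the LLL, Eq.~(\ref{main}) likewise shows that the harmonic term, of order $\nu^{3/2}$ in magnetic units, is exact.

The two parts of this paper have different standing. Equations (\ref{main}) and (\ref{c0}) are theorems about the true ground state, given the classical result of Ref.~\cite{openai}. With the first step of Sec.~II, they also show that the ground state becomes locally triangular as $\nu\to0$. They give no rate of convergence and do not establish long-range order. Equation (\ref{melt}) is a variational estimate, which relies on the neglect of exchange and on fitted plasma energies. A better crystal would raise it, and a liquid better than Laughlin's would lower it.

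In summary, we have determined the leading quantum correction to the energy of two-dimensional vortex matter exactly, without assuming that a lattice forms. It is well below the value on which the earlier melting criterion was based. A correlated crystal remains lower in energy than the Laughlin liquid through $\nu=1/8$. Within this comparison, the only Laughlin states left as candidates for the vortex liquid are those at $\nu=1/2$, $1/4$ and possibly $1/6$.

\end{document}
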